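\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{bm}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{definition}{Definition}
\newtheorem{conv}{Convention}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}

\newcommand{\inner}[2]{\ensuremath{\left\langle{#1,#2}\right\rangle}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Bell inequality violations under arbitrarily weak stability hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let Alice and Bob share $n$ pairs of spin-$\frac12$ particles in the singlet state, and let each of them measure $n$ particles in some unordered orthonormal basis. Under \emph{Classical Microscopic Realism} (\emph{CMR}) the outcomes are defined for all pairs of bases, and without Locality each outcome may depend on both bases. Let $\omega_A(\epsilon)$ be the largest probability that Alice's outcome changes when Bob's basis is turned through an angle at most $\epsilon$, measured in operator norm, and define $\omega_B(\epsilon)$ likewise. Bell's theorem says that \emph{Quantum Mechanics} (\emph{QM}) and CMR exclude $\omega_A=\omega_B=0$. Our main result is that they exclude every bound $\omega_A(\epsilon)+\omega_B(\epsilon)\leq 1-\gamma$ that is uniform in $n$, however small $\epsilon>0$ and $\gamma>0$ may be. This is sharp: $\gamma=0$ is allowed, and the least possible value of the sum is of order $\min(1,\epsilon\sqrt n)$. The contradiction extends to every entangled pure state in finite dimension, and to stochastic hidden variables that depend partly on the settings. For one pair and coplanar axes we find the exact minimum at $\epsilon=\pi/m$, $m\geq3$. We also show that the Regularity hypothesis of de Faria and Tresser is consistent with QM and CMR, and that their contradictions can be reached without it.
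\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%
We study \emph{blocks} of $n$ EPRB pairs \cite{EPR,Bohm}, each pair being in the spin state
\begin{equation}\label{Singlet}
\Psi=\frac{1}{\sqrt2}\bigl(|+\rangle\otimes|-\rangle-|-\rangle\otimes|+\rangle\bigr)\,.
\end{equation}
Alice receives one particle of every pair and Bob receives the other. A \emph{setting} for either observer is a set of $d=2^n$ mutually orthogonal lines in $\mathbb{C}^d$, and an \emph{outcome} is one of these lines. We use the same letter for a line and for a unit vector that spans it. The state of a block is maximally entangled. So, once Bob's lines have been renamed through a fixed antiunitary map, \emph{Quantum Mechanics} (\emph{QM}) gives the outcomes $x\in X$, $y\in Y$ of the settings $X$, $Y$ the probability
\begin{equation}\label{Born}
|\inner{x}{y}|^2/d\,.
\end{equation}

As in de Faria and Tresser \cite{dFT}, \emph{Classical Microscopic Realism} (\emph{CMR}) is the assumption that the measurements which were not made have outcomes too. We use it in the following form.

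\begin{conv}\label{C1}
A \emph{model} of QM and CMR is a probability space carrying, for all settings $X$ and $Y$, random outcomes $A(X,Y)\in X$ and $B(X,Y)\in Y$ with joint law (\ref{Born}).
\end{conv}

\begin{conv}\label{C2}
Settings are unordered: renaming the outcomes of a measurement does not produce a new setting.
\end{conv}

Probabilities may be read as limiting frequencies along a sequence of blocks, since each of our Bell inequalities involves finitely many settings. Convention \ref{C2} is the rule used in \cite{dFT} that reversing a measurement axis only reverses the readings. For $n=1$ and axes at angles $\alpha,\beta$ in a fixed plane, we write $a(\alpha,\beta)$ and $b(\alpha,\beta)$ for the usual readings in $\{-1,1\}$. They have mean zero and
\begin{equation}\label{Malus}
\inner{a}{b}\equiv\E\,[a(\alpha,\beta)b(\alpha,\beta)]=-\cos(\beta-\alpha)\,.
\end{equation}
Adding $\pi$ to $\alpha$ reverses $a$ and leaves $b$ unchanged, and symmetrically for $\beta$.

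\emph{Locality} says that $A$ does not depend on $Y$ and that $B$ does not depend on $X$.
\smallskip

\noindent
{\bf Bell's Theorem \cite{Bell}.} \emph{No model satisfies Locality.}
\smallskip

The problem raised in \cite{dFT} is to replace Locality by as little as possible. A contradiction is reached there from Regularity and Transversality hypotheses on correlations between outcomes at different settings. Cabrera, de Faria, Pujals and Tresser \cite{CdFPT} use instead a causality principle and the twice differentiability of one correlation. They also remark that some continuity of $A$ and $B$ seems reasonable, and leave its consequences open.

Other work relaxes Locality by a stated amount \cite{Hall}. Chaves, Kueng, Brask and Gross \cite{Chaves} found the least average influence of a setting on the distant outcome that accounts for a given CHSH violation. The strongest statements known to us are those of Vieira, Ramanathan and Cabello \cite{VRC} and of Sengupta and Wooltorton \cite{SW}. They exclude stochastic theories in which, \emph{for every value of the hidden variable}, changing the distant setting moves the law of an outcome by at most some constant less than $1$ in total variation. Under CMR, however, that distance is $0$ or $1$, so their hypothesis becomes Locality itself.

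We shall constrain only averages, and only the effect of changes that can be as small as one likes. Comparing the operator norm distance of two measurements with the probability that their outcomes differ is an idea used by Winter \cite{Winter} for contextuality.

\begin{definition}[Remote sensitivity]
Two settings $X,X'$ are \emph{$\epsilon$-close} if $X'=e^{iH}X$ for a Hermitian $H$ with operator norm $\|H\|\leq\epsilon/2$. We set
\begin{align*}
\omega_A(\epsilon)&=\sup\,\Prob[A(X,Y)\neq A(X,Y')]\,,\\
\omega_B(\epsilon)&=\sup\,\Prob[B(X,Y)\neq B(X',Y)]\,,
\end{align*}
where $X,Y$ are arbitrary and $X',Y'$ are $\epsilon$-close to them, and we write $\Omega=\omega_A+\omega_B$.
\end{definition}

For $n=1$, two settings are $\epsilon$-close when their axes make an angle at most $\epsilon$. For any $n$, they are hard to tell apart in \emph{every} quantum state. Indeed a unit vector $x$ and its image $x'=e^{\pm iH}x$ satisfy $\|x-x'\|\leq\epsilon/2$, so by the Cauchy--Schwarz inequality, for any setting $Y$,
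\begin{equation}\label{Close}
\sum_{y\in Y}\Bigl||\inner{x}{y}|^2-|\inner{x'}{y}|^2\Bigr|\leq2\|x-x'\|\leq\epsilon\,.
\end{equation}

A realist theory provides a model for each $n$, and Locality means $\Omega\equiv0$. Our substitute for Locality is:
\begin{description}
\item[RS=Remote Stability.] There are $\epsilon>0$ and $\gamma>0$ such that $\omega_A(\epsilon)+\omega_B(\epsilon)\leq1-\gamma$ for all $n$.
\end{description}
For instance, {\bf RS} holds if a distant turn by $10^{-100}$ radians or less alters each observer's outcome at most $49\%$ of the time. It involves no smoothness and no symmetry. Our main result, Claim \ref{Main}, is that QM, CMR and {\bf RS} are contradictory.

\medskip
Let us first see what a single pair can give. Put
\[
\Gamma(\epsilon)=\frac{\epsilon}{\pi}-1+\cos\frac{\epsilon}{2}\,.
\]

\begin{claim}\label{One}
Let $n=1$, with all axes in a fixed plane. Every model satisfies $\Omega(\pi/m)\geq\Gamma(\pi/m)$ for all integers $m\geq2$. For each $w\in[0,1]$ there is a model with $\omega_A=w\Gamma$ and $\omega_B=(1-w)\Gamma$ on $[0,\pi/3]$. Given $\kappa_A,\kappa_B\geq0$, a model with $\omega_A(\epsilon)\leq\kappa_A\epsilon$ and $\omega_B(\epsilon)\leq\kappa_B\epsilon$ for all $\epsilon$ exists if and only if $\kappa_A+\kappa_B\geq1/\pi$.
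\end{claim}

\noindent
The lower bound comes from the chains of Pearle and of Braunstein and Caves \cite{Pearle,BC}. Let $t=\pi/2m$. For $\alpha=0,2t,\dots,\pi-2t$, list in order the readings
\begin{equation}\label{Chain}
\begin{gathered}
a(\alpha,\alpha-t),\quad a(\alpha,\alpha+t),\quad -b(\alpha,\alpha+t),\\
-b(\alpha+2t,\alpha+t),\quad a(\alpha+2t,\alpha+t)\,.
\end{gathered}
\end{equation}
Each list ends where the next begins. Together they lead from $a(0,-t)$ to $a(\pi,\pi-t)=-a(0,-t)$, so some step changes the sign. In each list the first and third steps do so with probabilities at most $\omega_A(2t)$ and $\omega_B(2t)$. By (\ref{Malus}), each of the other two does so with probability $(1-\cos t)/2$. Hence $1\leq m[\Omega(2t)+1-\cos t]$, as claimed. Letting $m\to\infty$ gives $\kappa_A+\kappa_B\geq1/\pi$.

The optimal model turns out to be the nonlocal example of \cite{Bell}, with the deformation shared between the observers. The function
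\[
h(\delta)=\int_0^\delta\Bigl(1-\frac{\pi}{2}|\sin u|\Bigr)du
\]
has period $\pi$. With $\delta=\beta-\alpha$ and $\lambda$ uniform on the circle, let
\begin{align*}
a&=\sgn\cos\bigl(\alpha+wh(\delta)-\lambda\bigr)\,,\\
b&=-\sgn\cos\bigl(\beta-(1-w)h(\delta)-\lambda\bigr)\,.
\end{align*}
Convention \ref{C2} holds by periodicity. Shifting the phase of $\sgn\cos(\,\cdot-\lambda)$ by $\phi\in[0,\pi]$ changes its value with probability $\phi/\pi$. For $|\delta|\leq\pi$ the two phases above differ by $|\delta-h(\delta)|=\frac{\pi}{2}(1-\cos\delta)$, which gives (\ref{Malus}). Since $|h'|\leq1$, the linear bounds hold with $\kappa_A=w/\pi$ and $\kappa_B=(1-w)/\pi$.

On an interval of length $u\leq\pi/3$, the integral of $|\sin|$ lies between $2-2\cos\frac u2$ and $2\sin\frac u2$. So the increment of $h/\pi$ lies between $\frac u\pi-\sin\frac u2$ and $\Gamma(u)$, and it equals $\Gamma(u)$ on $[-\frac u2,\frac u2]$. The lower end is at least $-\Gamma(u)$, because
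\[
\sin\frac u2+1-\cos\frac u2\leq\frac u2+\frac{u^2}{8}\leq\frac{2u}{\pi}\,.
\]
As $\Gamma$ increases on $[0,\pi/3]$, we get $\omega_A=w\Gamma$ and $\omega_B=(1-w)\Gamma$ there. Q.E.D.

\medskip
So for one pair, a small distant change need only have a small effect. For large blocks this is no longer possible.

\begin{claim}\label{Main}
Let $\epsilon=\pi/m$ with $m\geq2$ an integer. Every model for blocks of $n$ pairs satisfies
\begin{equation}\label{MainIneq}
\omega_A(\epsilon)+\omega_B(\epsilon)\;\geq\;1-\frac{\epsilon^2}{4}-e^{-n\epsilon^2/30}\,.
\end{equation}
Consequently QM, CMR and {\bf RS} cannot all hold.
\end{claim}

Our settings are adapted from the game of Khot and Vishnoi \cite{KV}, whose use as a Bell inequality is due to \cite{KRT,BRSW}. From these papers we take the Hadamard bases and the appeal to hypercontractivity. That game, like any game with quantum value near $1$ and classical value near $0$, already forces $\Omega$ to be near $1$ for \emph{large} changes of setting. But its bases differ by sign flips, that is, by phases equal to $\pi$. To reach small $\epsilon$ we replace the signs by phases on a long cycle.

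Put $s=\sin^2\frac\epsilon2$ and $\tau=\tanh\frac s4$, and let $C=\epsilon\mathbb{Z}/2\pi\mathbb{Z}$, a cycle of length $2m$. For a finite set $V$, let $\theta$ be uniform in $C^V$ and let $\xi$ be independent of $\theta$ and uniform in $\{0,\epsilon\}^V$. Norms and measures $|S|$ on $C^V$ refer to the uniform probability.

We rely on one published result. Let $T_t$ multiply the character $e^{ik\cdot\theta}$ of $C^V$ by $\exp[-t\sum_j(1-\cos k_j\epsilon)]$. Then
\begin{equation}\label{Hyper}
\|T_tf\|_2\leq\|f\|_p\quad\text{for}\quad p=1+e^{-2t(1-\cos\epsilon)}\,.
\end{equation}
This is the theorem of Chen and Sheu \cite{CS} that the simple random walk on the even cycle $C$ has logarithmic Sobolev constant $(1-\cos\epsilon)/2$, in the hypercontractive and tensorized form provided by \cite{DSC}.

\begin{fact}\label{Small}
For all $S,S'\subset C^V$,
\[
\Prob[\theta\in S,\ \theta+\xi\in S']\leq(|S|\,|S'|)^{(1+\tau)/2}\,.
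\]
\end{fact}

\noindent
Indeed, averaging over $\xi$ multiplies the character $e^{ik\cdot\theta}$ by a number of modulus
\[
\prod_j\Bigl(1-\frac{1-\cos k_j\epsilon}{2}\Bigr)^{1/2}\leq e^{-\frac14\sum_j(1-\cos k_j\epsilon)}\,.
\]
By Parseval's identity and the Cauchy--Schwarz inequality, the probability is therefore at most $\|T_{1/8}\bm{1}_S\|_2\,\|T_{1/8}\bm{1}_{S'}\|_2$. Now apply (\ref{Hyper}), where $p=1+e^{-s/2}$ and so $2/p=1+\tau$.

\medskip
We can now prove Claim \ref{Main}. Take $V=\{0,1\}^n$ and an orthonormal basis $(e_j)_{j\in V}$. Let $X(\theta)$ be the setting made of the $d$ orthogonal lines
\begin{equation}\label{Bases}
x_u(\theta)=\frac{1}{\sqrt d}\sum_{j\in V}(-1)^{u\cdot j}e^{i\theta_j}e_j\,,\qquad u\in V\,.
\end{equation}
Alice uses $X=X(\theta)$ and Bob uses $Y=X(\theta+\xi)$, with $\theta,\xi$ drawn independently of the model. These settings are $\epsilon$-close, as one sees by taking $H$ diagonal with entries $\xi_j-\epsilon/2$. Say that $x_u(\theta)$ and $x_{u'}(\theta+\xi)$ \emph{match} if $u=u'$. By (\ref{Born}) and Jensen's inequality, the outcomes match with probability
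\begin{equation}\label{Quantum}
M=\E\,\Bigl|\frac1d\sum_je^{i\xi_j}\Bigr|^2\geq\Bigl|\frac{1+e^{i\epsilon}}{2}\Bigr|^2=1-s\,.
\end{equation}

Next, let $F$ and $F'$ be any two rules that select one line from each setting. Let $S_u$ be the set of $\theta$ such that $F(X(\theta))=x_u(\theta)$, and define $S'_u$ from $F'$ in the same way. Since $\pi\in C$, the vector $c_u=(\pi\,u\cdot j)_{j\in V}$ belongs to $C^V$. We have $x_0(\theta+c_u)=x_u(\theta)$ and, by Convention \ref{C2}, $X(\theta+c_u)=X(\theta)$. Thus $S_u=S_0-c_u$. These $d$ translates partition $C^V$, so $|S_u|=1/d$, and likewise $|S'_u|=1/d$. Summing Fact \ref{Small} over $u$ gives
\begin{equation}\label{Classical}
\Prob[F(X)\text{ and }F'(Y)\text{ match}]\leq d^{-\tau}\,.
\end{equation}

At each point of the model's probability space, apply (\ref{Classical}) to $F(X)=A(X,X)$ and $F'(Y)=B(Y,Y)$. If $A(X,Y)$ and $B(X,Y)$ match, then either $F(X)$ and $F'(Y)$ match, or $A(X,Y)\neq A(X,X)$, or $B(X,Y)\neq B(Y,Y)$. We obtain the Bell inequality
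\begin{equation}\label{BellIneq}
M\leq d^{-\tau}+\omega_A(\epsilon)+\omega_B(\epsilon)\,.
\end{equation}
For $\epsilon\leq\pi/2$ one has $2\epsilon^2/\pi^2\leq s\leq\epsilon^2/4$ and $\tau\geq0.99\,s/4$. Hence $\tau\ln2\geq\epsilon^2/30$, and (\ref{MainIneq}) follows from (\ref{Quantum}) and (\ref{BellIneq}).

Finally, $\Omega$ is nondecreasing. So if {\bf RS} holds, it holds for some $\epsilon=\pi/m$ with $m\geq2$ and $\epsilon^2<2\gamma$. This contradicts (\ref{MainIneq}) once $n>30\,\epsilon^{-2}\ln(2/\gamma)$. Q.E.D.

\medskip
The proof uses {\bf RS} only where Alice's and Bob's settings are $\epsilon$-close to each other. It also tolerates noise, because (\ref{BellIneq}) does not depend on (\ref{Born}). If a block is in the intended state only with probability $v$, then $M\geq v(1-s)$, and every uniform bound on $\Omega(\epsilon)$ that is less than $v$ is still excluded.

We now show that Claim \ref{Main} is sharp. Let $W_n(\epsilon)$ be the infimum of $\Omega(\epsilon)$ over all models for blocks of $n$ pairs.

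\begin{claim}\label{Sharp}
For all $n\geq1$ and $\epsilon>0$,
\[
\frac{1}{70}\min(1,\epsilon\sqrt n)\leq W_n(\epsilon)\leq\min(1,4\epsilon\sqrt n)\,.
\]
For each $n$, one model with $\omega_A\equiv0$ satisfies the upper bound for all $\epsilon$. Moreover $W_n(\epsilon_n)\to1$ whenever $\epsilon_n\sqrt n\to\infty$.
\end{claim}

Thus {\bf RS} becomes consistent with QM and CMR if $\gamma=0$ is allowed, or if $\epsilon$ may be a small multiple of $n^{-1/2}$. It stays contradictory if $\epsilon$ shrinks at any slower rate. The model will be built by correlated sampling \cite{KT,Holenstein}, which we recall in the form that we need.

\begin{fact}\label{Sampling}
On a finite measure space $Z$, consider the families $\varphi=(\varphi_i)$ of $d$ nonnegative functions with disjoint supports and $\sum_i\int\varphi_i=1$. One can select a random member of every family, on one probability space and without reference to the indices, so that $\varphi_i$ is selected with probability $\int\varphi_i$, and so that the indices selected for $\varphi$ and $\varphi'$ differ with probability at most $\sum_i\|\varphi_i-\varphi'_i\|_1$.
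\end{fact}

\noindent
To see this, let points $(z,u)$ arrive in $Z\times\mathbb{R}_+$ as a Poisson process of unit intensity in space and time. Put $R_i=\{u<\varphi_i(z)\}$, and select $\varphi_i$ if the first point to arrive in $\bigcup_kR_k$ lies in $R_i$. This has probability $\int\varphi_i$. The first point in $\bigcup_k(R_k\cup R'_k)$ is uniform in that set, whose measure is at least $1$. The two indices agree unless this point lies in some $R_i\triangle R'_i$, and $R_i\triangle R'_i$ has measure $\|\varphi_i-\varphi'_i\|_1$.

\medskip
We begin the proof of Claim \ref{Sharp} with the model. Let $Z=\mathbb{C}^d$ with the standard complex Gaussian measure. For $X=\{x_i\}$ and $z\in Z$ put $z_i=\inner{x_i}{z}$, so that the $|z_i|^2$ are independent exponential variables of mean $1$. Let
\[
\varphi_i(z)=\Bigl(|z_i|^2-\max_{k\neq i}|z_k|^2\Bigr)_+\,.
\]
The gap between the two largest of these variables is again exponential of mean $1$, so $\int\varphi_i=1/d$. Alice's line $x\in X$ is selected by Fact \ref{Sampling}. It is uniform and does not depend on $Y$.

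For Bob, fix an ordering $(y_j)$ of each setting $Y$. Use an independent copy of Fact \ref{Sampling} on $\{1,\dots,d\}$ with counting measure, the $j$th function being $|\inner{x}{y_j}|^2$ at $j$ and zero elsewhere. Then (\ref{Born}) holds and $\omega_A\equiv0$.

To bound $\omega_B$, move Alice's setting along $e^{itH}X$ for $0\leq t\leq1$, with $\|H\|\leq\epsilon/2$. Writing $H_{ik}=\inner{x_i}{Hx_k}$, we have
\[
\frac{d}{dt}|z_i|^2=2\,\mathrm{Im}\Bigl(\overline{z_i}\sum_{k\neq i}H_{ik}z_k\Bigr)\,.
\]
Fix $t$, and let $L$ be the index of the largest, or else of the second largest, of the $|z_k|$. Given the moduli, the phases of the $z_k$ are independent and uniform. So the conditional mean square of $\frac{d}{dt}|z_L|^2$ is $2|z_L|^2U$, where
\[
U=\sum_{k\neq L}|H_{Lk}|^2|z_k|^2\,.
\]
By symmetry, $\E[\,|z_k|^2\mid L=i\,]\leq d/(d-1)\leq2$ for $k\neq i$. Hence $\E U\leq2\|H\|^2\leq\epsilon^2/2$. Also $\E|z_L|^2\leq\sum_{k=1}^d1/k\leq1+\ln d$. The Cauchy--Schwarz inequality gives
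\[
\E\,\Bigl|\frac{d}{dt}|z_L|^2\Bigr|\leq\epsilon\sqrt{1+\ln d}\,.
\]
Each $\varphi_i(z)$ is Lipschitz in $t$. At fixed $t$, almost surely only one of them is nonzero, and it is the difference of the two largest $|z_k|^2$. Integrating over $t$, we find $\sum_i\|\varphi_i-\varphi_i'\|_1\leq2\epsilon\sqrt{1+\ln d}$ for the families at $t=0$ and $t=1$.

Except with this probability, Alice's line moves from $x$ to $e^{iH}x$. In that case Bob's line changes with probability at most $\epsilon$, by (\ref{Close}) and Fact \ref{Sampling}. Therefore
\[
\omega_B(\epsilon)\leq\epsilon\bigl(1+2\sqrt{1+n\ln2}\,\bigr)\leq4\epsilon\sqrt n\,,
\]
and of course $\omega_B\leq1$.

For the lower bound we first check that every model has $\Omega(13/\sqrt n)\geq1/5$. If $n\geq64$, take $m=\lfloor\sqrt n/2\rfloor$ in (\ref{MainIneq}). Then $\pi/m\leq8/\sqrt n$, and the right side is at least $1-\pi^2/64-e^{-4\pi^2/30}>1/2$. If $n<64$, let each observer measure the particles separately and turn only the first axis. The readings for the first pair form a model as in Claim \ref{One}. So $\Omega(\pi/2)\geq\Gamma(\pi/2)>1/5$, while $\pi/2<13/\sqrt n$.

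Cutting $e^{iH}$ into $k$ equal factors shows that $\Omega(k\epsilon)\leq k\,\Omega(\epsilon)$. With $\rho=\min(1,\epsilon\sqrt n)$ and $k=\lceil13/\rho\rceil\leq14/\rho$, this gives $\Omega(\epsilon)\geq\rho/70$. The last assertion of the Claim follows from (\ref{MainIneq}) with $m=\lceil\max(\pi/\epsilon_n,n^{1/4})\rceil$. Q.E.D.

\medskip
The argument for Claim \ref{Main} also covers the stochastic theories of \cite{VRC,SW}. In a \emph{stochastic model}, a hidden variable $\lambda$ has a law $\mu_{XY}$ that may depend on the settings. Given $\lambda$, the two outcomes are independent, with laws $p_A(\cdot|X,Y,\lambda)$ and $p_B(\cdot|X,Y,\lambda)$, and averaging over $\lambda$ reproduces QM. We assume that $\mu_{XY}\geq\eta\mu$ for some $\eta>0$ and some fixed probability $\mu$, which is the partial measurement independence of \cite{Putz}. Let $D_A$ be the total variation distance between $p_A(\cdot|X,X,\lambda)$ and $p_A(\cdot|X,Y,\lambda)$. Let $D_B$ be the one between $p_B(\cdot|Y,Y,\lambda)$ and $p_B(\cdot|X,Y,\lambda)$.

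\begin{claim}\label{Stoch}
Let $\epsilon=\pi/m$ with $m\geq2$. Draw the $\epsilon$-close settings $X,Y$ as after (\ref{Bases}), and draw $\lambda$ independently from $\mu$. Then
\begin{equation}\label{StochIneq}
\E\,[(1-D_A)(1-D_B)]\leq\frac{\epsilon^2}{4\eta}+e^{-n\epsilon^2/30}\,.
\end{equation}
If the singlet is replaced by any entangled pure state in finite dimension, the same holds for suitable random $\epsilon$-close settings, with a last term that still tends to $0$ as $n\to\infty$ at fixed $\epsilon$ and $\eta$.
\end{claim}

\noindent
For the proof, note that equal settings give equal outcomes, and that two independent variables which are almost surely equal are constant. So for $\mu$-almost every $\lambda$, both $p_A(\cdot|X,X,\lambda)$ and $p_B(\cdot|X,X,\lambda)$ are concentrated on one line $F_\lambda(X)$, for each of our finitely many settings. It follows that $(1-D_A)(1-D_B)$ equals
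\[
p_A(F_\lambda(X)|X,Y,\lambda)\;p_B(F_\lambda(Y)|X,Y,\lambda)\,.
\]
By (\ref{Classical}), $F_\lambda(X)$ and $F_\lambda(Y)$ match with probability at most $d^{-\tau}$. When they do not match, the product is at most the probability, given $X,Y,\lambda$, that the outcomes do not match. By (\ref{Quantum}) and $\mu\leq\mu_{XY}/\eta$, the mean of that probability is at most $s/\eta$. This proves (\ref{StochIneq}).

Now take a state of Schmidt rank $N\geq2$ with largest Schmidt weight $q<1$. Name Bob's lines through complex conjugation in the Schmidt basis. Complete all settings by fixed lines outside the support of the state; these lines never occur. As in entanglement concentration \cite{BBPS}, group the Schmidt vectors of $n$ copies into at most $(n+1)^N$ classes of equal weight. Using the binary expansion of its size, split each class into at most $nN$ cells whose sizes are powers of $2$. A cell $c$ of size $d_c$ has total weight $q_c\leq d_cq^n$.

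Use the bases (\ref{Bases}) inside each cell, with $V$ now indexing all the Schmidt vectors. Equal settings still give equal outcomes, and (\ref{Quantum}) holds cell by cell. Let $w_c(\lambda)$ be the fraction of the $\theta$'s for which $F_\lambda$ selects a line in cell $c$. Its $\mu$-mean is at most $q_c/\eta$. The $d_c$ sets $S_u$ of that cell are translates of each other, so each has measure $w_c/d_c$. By Fact \ref{Small}, the bound in (\ref{Classical}) becomes $\sum_cw_cd_c^{-\tau}$. Its $\mu$-mean is at most
\[
\frac1\eta\sum_cq_c^{1-\tau}\Bigl(\frac{q_c}{d_c}\Bigr)^{\tau}\leq\frac{nN(n+1)^N}{\eta}\,q^{n\tau}\,,
\]
which tends to $0$. The rest of the proof is unchanged. Q.E.D.

\medskip
The theorems of \cite{VRC,SW} show that the dependence on the distant setting must be nearly complete for \emph{some} $\lambda$ and \emph{some} change of setting. By Claim \ref{Stoch}, at fixed $\eta$ it is nearly complete with probability close to $1$, under changes as small as one likes. The price is that we need very many settings, where those papers need two per observer. Under CMR we have $\eta=1$, and the left side of (\ref{StochIneq}) is at least $1-\Omega(\epsilon)$. So {\bf RS} fails for every entangled pure state in finite dimension.

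It remains to examine the hypotheses of \cite{dFT}. They concern one pair, coplanar axes, and the correlations
\[
\mathcal A=\E[a(\alpha,\beta)a(\alpha',\beta')],\quad\mathcal B=\E[b(\alpha,\beta)b(\alpha',\beta')]\,.
\]
On the family $\mathcal F$ defined by $(\alpha',\beta')=(-\alpha,-\beta)$, \emph{Regularity} asks that $\mathcal A$ and $\mathcal B$ be real analytic wherever they are not $\pm1$. \emph{Transversality} is used to forbid $\mathcal A-\mathcal B$ from having a critical point of value $0$ at the points $(\alpha,\beta)=(\frac\pi4,-\frac{3\pi}4)$ and $(\frac{3\pi}4,-\frac\pi4)$. \emph{Local Dominance} expresses, through Taylor coefficients, that a reading responds more to the nearby axis than to the distant one. Without any expansion, these two responses are
\begin{align*}
\ell(t)&=\Prob[a(t,0)\neq a(0,0)]+\Prob[b(0,t)\neq b(0,0)]\,,\\
r(t)&=\Prob[a(0,t)\neq a(0,0)]+\Prob[b(t,0)\neq b(0,0)]\,.
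\end{align*}

\begin{claim}\label{Old}
(i) In every model, $\mathcal A-\mathcal B$ is differentiable on $\mathcal F$ at each point of the line $\alpha-\beta=\pi$, with value and differential both zero.

(ii) If $\mathcal A$ and $\mathcal B$ are invariant under rotations and reflections of the plane, then $r(t)/\ell(t)\to1$ as $t=\pi/2m\to0$.

(iii) Some model has these invariances, is symmetric between Alice and Bob, and satisfies Regularity.
\end{claim}

\noindent
Part (i) is the computation of \cite{dFT} with the Taylor expansions removed. Write $a',b'$ for the readings at $(\alpha',\beta')$. Then $aa'\neq bb'$ exactly when $ab\neq a'b'$. For either sign $\sigma$, this requires $ab\neq\sigma$ or $a'b'\neq\sigma$. By (\ref{Malus}),
\begin{equation}\label{Boole}
|\mathcal A-\mathcal B|\leq2-|\cos(\beta-\alpha)+\cos(\beta'-\alpha')|\,.
\end{equation}
On $\mathcal F$ the right side is $2-2|\cos(\beta-\alpha)|$, which vanishes to second order along the line.

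For (ii), two uses of (\ref{Boole}) give $|\ell(t)-r(t)|\leq1-\cos t$. Now split the first and third steps of (\ref{Chain}) at their midpoints, where the two axes coincide. By invariance, the probabilities of a sign change at these two steps add up to at most $2r(t)$. The chain then gives $2r(t)\geq\Gamma(2t)=2t/\pi-O(t^2)$, and (ii) follows.

For (iii), we compensate the Gaussian arcsine law by a sine, as Krivine did \cite{Krivine}. Let $\bm a,\bm b\in\mathbb{R}^3$ be the unit vectors along the axes and let $\chi=-\frac\pi4\,\bm a\cdot\bm b$. Define unit vectors of $\mathbb{R}^6$ by
\[
\bm u=(\bm a\cos\chi,\ \bm b\sin\chi)\,,\qquad\bm v=(\bm a\sin\chi,\ \bm b\cos\chi)\,.
\]
With $\bm g$ standard Gaussian in $\mathbb{R}^6$, put $a=\sgn(\bm g\cdot\bm u)$ and $b=\sgn(\bm g\cdot\bm v)$. Since $\bm u\cdot\bm v=\sin2\chi$,
\[
\inner{a}{b}=\frac2\pi\arcsin(\bm u\cdot\bm v)=-\bm a\cdot\bm b\,.
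\]
Reversing $\bm a$ reverses $\bm u$ and fixes $\bm v$, and symmetrically for $\bm b$, so Convention \ref{C2} holds. Finally
\[
\mathcal A=\frac2\pi\arcsin\bigl(\bm a\cdot\bm a'\cos\chi\cos\chi'+\bm b\cdot\bm b'\sin\chi\sin\chi'\bigr)\,,
\]
and $\mathcal B$ is obtained by exchanging $\bm a\cdot\bm a'$ with $\bm b\cdot\bm b'$. Both have the required invariances and are analytic wherever they are not $\pm1$. Q.E.D.

\medskip
By (i), the critical point that Transversality forbids is present in every model, smooth or not. By (iii), Regularity alone gives no contradiction. That model even has $\mathcal A=\mathcal B=0$ at the two special points, as in \cite{dFT}.

Part (ii) excludes any bound $r\leq c\,\ell$ with $c<1$ near $t=0$, again with no smoothness. It also contains Claim 3 of \cite{dFT}, whose proof is deferred there. That claim expands $\mathcal A-1$ in the six absolute differences of the angles, starting in some degree $k$, and obtains $\mathcal B$ by symmetry. We read dominance as saying that the coefficient of $|\alpha-\alpha'|^k$ exceeds in modulus the sum of the moduli of the other coefficients of degree $k$. In $\ell(t)$ and $r(t)$ each difference is $0$ or $t$, and $|\alpha-\alpha'|$ is $t$ for $\ell$ and $0$ for $r$. So $r=O(t^k)$ and $\ell-r=ct^k+O(t^{k+1})$ with $c\neq0$, contrary to (ii).

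Our results have two limits that should be kept in mind. First, the exact minimum in Claim \ref{One} is established only at the angles $\pi/m$, $m\geq3$. Second, {\bf RS} is about the distance between the \emph{measurements}, and Convention \ref{C2} cannot be dropped. If settings were ordered bases and closeness had to respect the order, then Fact \ref{Sampling} applied to the $d^2$ numbers (\ref{Born}) would give $\omega_A,\omega_B\leq\epsilon$ for all $n$, by (\ref{Close}). A theory whose outcomes depend on the apparatus, such as Bohmian Mechanics, falls under our Claims once one apparatus has been chosen for each setting, whatever that choice may be.

To conclude, QM and CMR are consistent with each other, even together with Regularity, so a Bell theorem needs a further hypothesis. Among uniform bounds on the total remote sensitivity we have found exactly which ones suffice. For any fixed $\epsilon>0$ and $c\geq0$, the conjunction of QM, CMR and ``$\omega_A(\epsilon)+\omega_B(\epsilon)\leq c$ for all $n$'' is contradictory if and only if $c<1$.

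%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
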